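# A short proof of the sharp Carleson bounds for dyadic $A_2$ weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slavin found the best upper and lower constants for a family of Carleson sequences generated by dyadic $A_2$ weights. We give a short, self-contained proof of all his cases, including the formulas for the Bellman functions. The hardest case follows from one three-point convexity inequality, and its sharpness requires no extremal weights. The same argument removes a monotonicity hypothesis. A supplement finds the sharp constant for the exponents $1<\alpha<3/2$, which Slavin left open.

## 1. Results

Let $w>0$ and $w^{-1}$ be locally integrable on $\mathbb R$. The letters $I,J$ denote dyadic intervals, $J^\pm$ are the halves of $J$, and $\langle w\rangle_J$ is the average over $J$. Put $\Delta_Jw=\langle w\rangle_{J^-}-\langle w\rangle_{J^+}$ and
$$
s_J=\sqrt{\langle w\rangle_J\langle w^{-1}\rangle_J}\ge 1,\qquad [w]=\sup_J s_J^2,\qquad
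R_J=\frac{(\Delta_Jw)^2}{\langle w\rangle_J^2}+\frac{(\Delta_Jw^{-1})^2}{\langle w^{-1}\rangle_J^2}.
$$
For $\Phi:[1,\infty)\to[0,\infty)$, the Carleson norm of the sequence $|J|\Phi(s_J^2)R_J$ is $\sup_I S_I(w)$, where
$$
S_I(w)=\frac1{|I|}\sum_{J\subseteq I}|J|\,\Phi(s_J^2)R_J .
$$
Let $K(Q)$ and $k(Q)$ be the supremum and infimum of this norm over all $w$ with $[w]=Q$. Set
$$
L=\sqrt Q,\qquad h(z)=\Phi(z^2)/z^2\quad(z\ge1).
$$

Call a weight on $I$ *admissible* if $s_J\le L$ for all $J\subseteq I$. For $1\le s\le L$, let $B(s)$ and $b(s)$ be the supremum and infimum of $S_I(w)$ over admissible weights with $s_I=s$. They do not depend on $I$. Multiplying $w$ by a constant changes neither $s_J$ nor $R_J$. We may therefore also prescribe $(\langle w\rangle_I,\langle w^{-1}\rangle_I)$ to be any positive pair $(x_1,x_2)$ with $x_1x_2=s^2$. Thus $B(\sqrt{x_1x_2})$ and $b(\sqrt{x_1x_2})$ are the Bellman functions of [S].

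Define
$$
a(s)=8\int_1^{s^2}\frac{\Phi(y)}y\,dy,\qquad
A(s)=16\int_1^s\Big(Lh(L)+\int_t^Lh\Big)\,dt .
$$
The next statement combines the main results of [S] (Theorems 2.1, 2.3, 2.10 and 2.11 of the arXiv version). Monotonicity is meant in the non-strict sense, and no smoothness is assumed.

**Theorem 1 (Slavin).**

(i) *If $\Phi$ is increasing and $h$ is convex, then $B=A$ and*
$$
K(Q)=16\Phi(Q)\Big(1-\frac1{\sqrt Q}\Big)+8\int_1^Q\frac{\Phi(y)}y\Big(1-\frac1{\sqrt y}\Big)dy .
$$

(ii) *If $\Phi$ is increasing and $h$ is concave, then, with $z_s=\dfrac{9L^2-s^2-s-1}{3(4L-s-1)}$,*
$$
B(s)\le8(s-1)(4L-s-1)h(z_s),\qquad K(Q)\le 8(L-1)(3L-1)h(z_L).
$$

(iii) *If $\Phi$ is decreasing, then $B=a$ and $K(Q)=a(L)$.*

(iv) *If $h$ is increasing, then $b=a$ and $k(Q)=a(L)$.*

(v) *If $h$ is decreasing, then $b(L)=k(Q)=8\Phi(Q)(1-1/Q)$.*

For $\Phi(y)=y^\alpha$, earlier bounds of order $Q^\alpha$ are due to Beznosova [B] for $\alpha=1/4$, Nazarov and Volberg for $0<\alpha<1/2$, and Moraes and Pereyra for $\alpha>0$. Wittwer and Vasyunin treated the one-summand version of $\alpha=0$. See [S, §1] for this history. I know of no proof of Theorem 1 other than Slavin's.

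### What is new

Most of the work in [S] goes into (i) and into the extremal weights. We replace these parts as follows.

- **The upper bound in (i).** In [S, §5.1], a three-variable inequality for $A$ is reduced, by estimating partial derivatives in two regions, to two special cases that are then verified separately. We use Lemma 4 instead. It applies convexity at three points and involves neither $A$ nor the monotonicity of $\Phi$.
- **Sharpness in (i).** In [S, §7.2], this requires mutually recursive weights, the solution of a tridiagonal system, and approximation from dyadic rational points. We only sum an inequality for the second differences of $B$.
- **Sharpness in (iii)–(v).** One finite Riesz product handles all three cases. It is a closed-form variant of the recursion in [S, §7.1].

The shorter argument proves more than (i).

**Theorem 2.** *If $h\ge0$ is convex, with no monotonicity assumption on $\Phi$, then $B=G$ and $K(Q)=G(L)$, where*
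$$
G(s)=16\int_1^sp(t)\,dt,\qquad p(t)=\sup_{t\le z\le L}\Big(zh(z)+\int_t^zh\Big).
$$

Sections 2–5 contain the complete proof of Theorems 1 and 2. Section 6, which is not needed for them, settles the only exponents for which $K$ was not found in [S].

**Theorem 3.** *If $\Phi(y)=y^\alpha$ with $1<\alpha<3/2$, then*
$$
K(Q)=16(L-1)L^{2\alpha-1}+8(L-1)^2\sum_{n\ge1}2^{-n}\big(L-2^{-n}(L-1)\big)^{2\alpha-2}.
$$

We assume no result from [S], but we keep several of its ideas: the variable $s$, the bounds (1), the two short estimates opening Section 3, the reduction of (v) to (iv), the two kinds of splitting in Section 4.2, and the tangent line in (ii). Telescoping is the standard step of the Bellman method [NTV]. Deducing sharpness from properties of the extremal function itself is a device from Burkholder's method; see [O].

## 2. Two elementary facts

If $s_I=1$, then $w$ is constant on $I$ and $S_I(w)=0$. So $B(1)=b(1)=0$, and we may assume $L>1$.

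Fix an admissible weight on $I$ and an interval $J\subseteq I$. Write $s=s_J$ and $s_\pm=s_{J^\pm}$, labelling the halves so that $s_-\le s_+$. Put $\rho=s^2R_J/8$, so that
$$
\Phi(s_J^2)R_J=8h(s)\rho .
$$
The first fact is
$$
\frac{s_-+s_+}2\le s,\qquad s_-s_+\le s^2-\rho\le\frac{s_-^2+s_+^2}2. \tag{1}
$$
To see this, write $\langle w\rangle_{J^\pm}=(1\pm u)\langle w\rangle_J$ and $\langle w^{-1}\rangle_{J^\pm}=(1\pm v)\langle w^{-1}\rangle_J$, where $|u|,|v|<1$. Then $s_\pm^2=s^2(1\pm u)(1\pm v)$ and $\rho=s^2(u^2+v^2)/2$. So (1) follows from the arithmetic–geometric mean inequalities
$$
\sqrt{(1\pm u)(1\pm v)}\le1\pm\frac{u+v}2,\qquad
\sqrt{(1-u^2)(1-v^2)}\le1-\frac{u^2+v^2}2\le1+uv .
$$

For the second fact, let $F$ be continuous on $[1,L]$ with $F(1)=0$. Put $D_JF=F(s)-\frac12\big(F(s_-)+F(s_+)\big)$. Summing over subintervals of $I$ gives
$$
\sum_{|J|>2^{-n}|I|}|J|\,D_JF=|I|F(s_I)-\sum_{|J|=2^{-n}|I|}|J|F(s_J).
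$$
By Lebesgue's differentiation theorem, $s_J\to1$ as $J$ shrinks to almost any point. The last sum therefore tends to $0$ by bounded convergence. Hence
$$
8h(s)\rho\le D_JF\ \text{ for all }J\subseteq I\quad\Longrightarrow\quad S_I(w)\le F(s_I), \tag{2}
$$
and the same holds with both inequalities reversed.

## 3. Proof of (iii), (iv) and (v)

**The inequalities.** If $\Phi$ is decreasing, then $a(s)-a(t)\ge16\Phi(s^2)\log(s/t)$, whichever of $s,t$ is larger. Averaging over $t=s_\pm$ and using (1), we get
$$
D_Ja\ge8\Phi(s^2)\log\frac{s^2}{s_-s_+}\ge8\Phi(s^2)\Big(1-\frac{s_-s_+}{s^2}\Big)\ge8h(s)\rho .
$$
By (2), $S_I(w)\le a(s_I)$.

If $h$ is increasing, then so is $\Phi(y)/y$. Thus $a(s)-a(t)\le8h(s)(s^2-t^2)$ for all $s,t$. Averaging over $t=s_\pm$ and using (1) gives $D_Ja\le8h(s)\rho$. Hence $S_I(w)\ge a(s_I)$.

If $h$ is decreasing, then $h\ge h(L)$ on $[1,L]$. The preceding case, applied to the constant function $h(L)$, gives $S_I(w)\ge8h(L)(s_I^2-1)$.

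These are the required bounds for $B$ and $b$. Taking the supremum over $I$ gives the bounds for $K$ and $k$, since $\sup_Is_I=L$ when $[w]=Q$.

**Sharpness.** Fix $I$, $q\in[1,Q]$ and $n\ge1$, and let $\theta=\sqrt{1-q^{-1/n}}$. Let $\varepsilon_j$ equal $1$ on the left half and $-1$ on the right half of every dyadic interval of length $2^{1-j}|I|$. On $\mathbb R$, set
$$
w=\prod_{j=1}^n(1+\theta\varepsilon_j),\qquad\text{so that}\qquad w^{-1}=q\prod_{j=1}^n(1-\theta\varepsilon_j).
$$
Suppose $|J|=2^{-i}|I|$ with $0\le i<n$. In each product, the first $i$ factors are constant on $J$, and the product of the others has mean $1$ on $J$. So $s_J^2=q(1-\theta^2)^i=q^{1-i/n}$ and $R_J=8\theta^2$. At all other scales, $R_J=0$ and $s_J^2\in\{1,q\}$.

Therefore $[w]=s_I^2=q$ and, with $y_j=q^{j/n}$,
$$
\sup_JS_J(w)=S_I(w)=8\theta^2\sum_{j=1}^n\Phi(y_j)=8\sum_{j=1}^n\frac{\Phi(y_j)}{y_j}(y_j-y_{j-1}).
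$$
In (iii) and (iv), this is a Riemann sum of a monotone function, and it tends to $a(\sqrt q)$ as $n\to\infty$. For (v), take $n=1$ and $q=Q$, which gives $8\Phi(Q)(1-1/Q)$. ∎

## 4. Proof of Theorem 2

### 4.1. The upper bound

In the notation of Section 2, write
$$
s_\pm=m\pm d,\qquad s=m+e.
$$
Then $d\ge0$, and (1) gives $e\ge0$ and
$$
\rho\le s^2-s_-s_+=2se+d^2-e^2. \tag{3}
$$
The following lemma separates the cost of the symmetric jump from $m$ to $m\pm d$ from the cost of the drift from $s$ down to $m$.

**Lemma 4.** *If $h\ge0$ is convex and $H=\sup_{[s,L]}h$, then*
$$
h(s)\rho\le d^2h(m)+2seH .
$$

*Proof.* If $d\le e$, then $\rho\le2se$ and we are done. Otherwise $m\le s<m+d\le L$, so convexity gives $d\,h(s)\le(d-e)h(m)+eH$. The right side of (3) equals $(d+e)d+e(2s-d-e)$, and $2s-d-e=s+s_->0$. Hence
$$
h(s)\rho\le(d+e)\big[(d-e)h(m)+eH\big]+e(2s-d-e)H=(d^2-e^2)h(m)+2seH.\qquad∎
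$$

The convex function $h\ge 0$ is bounded on $[1,L]$ and continuous on $(1,L]$. The definition of $p$ gives directly
$$
p(t)\ge sH\quad(t\le s),\qquad p(t)-p(t')\ge\int_t^{t'}h\quad(t\le t').
$$
In particular, $p$ is bounded and decreasing, so $G$ is continuous. The first inequality gives
$$
G(s)-G(m)\ge16seH .
$$
The second, together with Jensen's inequality, gives $p(m-r)-p(m+r)\ge2rh(m)$ for $0\le r\le d$. Therefore
$$
G(m)-\frac{G(m-d)+G(m+d)}2=8\int_0^d\big(p(m-r)-p(m+r)\big)\,dr\ge8d^2h(m).
$$
Adding the last two displays and using Lemma 4, we get $D_JG\ge8h(s)\rho$. By (2), $B\le G$.

### 4.2. The lower bound

For every $h\ge0$, and all arguments in $[1,L]$,
$$
B(s)\ge\tfrac12\big(B(s-r)+B(s+r)\big)+8h(s)r^2, \tag{4}
$$
$$
B(s)\ge B(t)+8h(s)(s^2-t^2)\qquad(t\le s). \tag{5}
$$
To prove (4), put admissible weights on the two halves of $I$ whose pairs of averages $(\langle w\rangle,\langle w^{-1}\rangle)$ are $(s,s)\pm(r,r)$. For (5), use $(s,s)\pm(r,-r)$ with $r^2=s^2-t^2$. In both cases the resulting weight is admissible, $s_I=s$, and
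$$
S_I(w)=\tfrac12\big(S_{I^-}(w)+S_{I^+}(w)\big)+8h(s)r^2 .
$$
Taking the supremum on each half proves (4) and (5).

By (5), $B$ is increasing, so $K(Q)\le B(L)$. Conversely, an admissible weight with $s_I=L$ extends periodically to a weight on $\mathbb R$ with $[w]=Q$. Thus, for every $h\ge0$,
$$
K(Q)=B(L). \tag{6}
$$

Now let $h$ be convex. Then $B$ is finite by Section 4.1. Being increasing, it is differentiable almost everywhere and satisfies $B(s)\ge\int_1^sB'$.

Let $t\in(1,L)$ be a point of differentiability, let $t<z\le L$, and put $r=(z-t)/n$ with $n$ large. Sum (4) over $s=t,t+r,\dots,z-r$, and then use (5):
$$
\begin{aligned}
\frac{B(t)-B(t-r)}r&\ge\frac{B(z)-B(z-r)}r+16r\sum_{j=0}^{n-1}h(t+jr)\\
&\ge8(2z-r)h(z)+16r\sum_{j=0}^{n-1}h(t+jr).
\end{aligned}
$$
Letting $n\to\infty$ gives $B'(t)\ge16\big(zh(z)+\int_t^zh\big)$. By continuity this also holds for $z=t$. Hence $B'\ge16p$ almost everywhere, and $B\ge G$. Together with (6), this proves Theorem 2. ∎

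## 5. Proof of (i) and (ii)

**(i).** Since $z^2h(z)=\Phi(z^2)$ is increasing, for $z\le L$ we have
$$
zh(z)=z^2h(z)\Big(\frac1L+\int_z^L\frac{du}{u^2}\Big)\le Lh(L)+\int_z^Lh .
$$
So the supremum defining $p$ is attained at $z=L$, and $G=A$. Theorem 2 gives $B=A$ and
$$
K(Q)=A(L)=16(L-1)Lh(L)+16\int_1^L(z-1)h(z)\,dz .
$$
The substitution $y=z^2$ yields the stated formula.

**(ii).** Let $s>1$. The number $A(s)$ depends linearly on $h$. For the functions $1$ and $z$ it equals, respectively,
$$
8(s-1)(4L-s-1)\qquad\text{and}\qquad\tfrac83(s-1)(9L^2-s^2-s-1).
$$
The ratio of the second to the first is $z_s>1$.

Let $\ell\ge h$ be a supporting line of $h$ at $z_s$. Since $\ell\ge0$ on $[1,\infty)$, it is increasing, so (i) applies with $\ell$ in place of $h$. This replacement can only increase $B$. Hence
$$
B(s)\le8(s-1)(4L-s-1)\,\ell(z_s)=8(s-1)(4L-s-1)\,h(z_s).
$$
The bound for $K$ follows from (6). This completes the proof of Theorem 1. ∎

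## 6. Supplement: proof of Theorem 3

Here $h(z)=z^\beta$ with $\beta=2\alpha-2\in(0,1)$. Call $[1,L]$, and every interval obtained from it by repeated bisection, a *cell*. Put $r_n=2^{-n}(L-1)$ and
$$
\kappa=16Lh(L)+8\sum_{n\ge1}r_nh(L-r_n),\qquad
T(s)=\kappa(s-1)+8\sum_{\text{cells }[c-r,\,c+r]}h(c)\,r\,(r-|s-c|)_+ .
$$
The series converges uniformly. We show that $B=T$. Theorem 3 then follows from (6), because $T(L)=\kappa(L-1)$. For related series and midpoint inequalities involving Takagi functions, see [TT] and [AI].

For $x,y\in[1,L]$ and $m=(x+y)/2$, write
$$
M_F(x,y)=F(m)-\tfrac12\big(F(x)+F(y)\big)-2h(m)(x-y)^2 .
$$
Inequality (4) says that $M_B\ge0$. Also, $M_T(x,y)=0$ whenever $[x,y]$ is a cell. Indeed, every tent function other than the cell's own is either affine on $[x,y]$ or vanishes at $x,m,y$.

Finally, the slopes $\sigma_n(F)=\big(F(L)-F(L-r_n)\big)/r_n$ satisfy
$$
\sigma_{n-1}(F)-\sigma_n(F)=8r_nh(L-r_n)+M_F(L-r_{n-1},L)/r_n. \tag{7}
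$$

**Step 1: $M_T\ge0$.** By continuity it suffices to treat $x,y$ in $X_n=\{1+jr_n:0\le j\le2^n\}$. We use induction on $n$. The case $n=0$ is clear.

Let $\delta=r_n$. If $x\in X_n\setminus X_{n-1}$, then $[x-\delta,x+\delta]$ is a cell with endpoints in $X_{n-1}$. So
$$
T(x)=\tfrac12\big(T(x-\delta)+T(x+\delta)\big)+8h(x)\delta^2 .
$$
If both $x$ and $y$ lie in $X_n\setminus X_{n-1}$, this gives
$$
M_T(x,y)=\tfrac12\big[M_T(x-\delta,y+\delta)+M_T(x+\delta,y-\delta)\big]+4\delta^2\big[2h(m)-h(x)-h(y)\big].
$$
This is nonnegative by induction and the concavity of $h$.

By symmetry, it remains to treat $x\in X_n\setminus X_{n-1}$ and $y\in X_{n-1}$. Put $\eta=\delta/2$ and $u=x-m$. Then $|u|\ge\eta$, and $[m-\eta,m+\eta]$ is a cell. Expanding $T(x)$ and $T(m)$ gives
$$
M_T(x,y)=\tfrac12\big[M_T(x-\delta,y)+M_T(x+\delta,y)\big]+4\Lambda(h),
$$
where
$$
\Lambda(g)=(u+\eta)^2g(m+\eta)+(u-\eta)^2g(m-\eta)-2(u^2-\eta^2)g(m)-4\eta^2g(m+u).
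$$
We have $\Lambda(1)=0$. For $\lambda>0$, putting the terms over a common denominator gives
$$
\Lambda\Big(\frac{-1}{z+\lambda}\Big)=\frac{2\eta^2(u^2-\eta^2)(y+\lambda)}{(x+\lambda)(m+\lambda)\big((m+\lambda)^2-\eta^2\big)}\ge0 .
$$
By scaling, $z^\beta=C_\beta\int_0^\infty\big(\frac1\lambda-\frac1{z+\lambda}\big)\lambda^\beta\,d\lambda$ with $C_\beta>0$. Hence $\Lambda(h)\ge0$, which completes the induction.

**Step 2: $B\le T$.** By Step 1, $T$ is concave. Since $\sigma_0(T)=\kappa$, (7) shows that its left derivative at $L$ is $16Lh(L)$. In the notation of Section 4.1, concavity and Step 1 therefore give
$$
D_JT\ge8d^2h(m)+16eLh(L).
$$
By (2), it suffices to show that $h(s)\rho\le d^2h(m)+2eLh(L)$.

If $d\le e$, this follows at once from (3). Suppose $d>e$. Since $h(z)/z$ is decreasing, $h(s)\le h(m)+eh(s)/s$. Also $d^2-e^2=(s-s_-)(s_+-s)\le s(s_+-s)$. So (3) gives
$$
h(s)\rho\le d^2h(m)+e(s+s_+)h(s)\le d^2h(m)+2eLh(L).
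$$

**Step 3: $B\ge T$.** By (5), $\sigma_n(B)\ge8(2L-r_n)h(L)$. Summing (7) for $F=B$ and letting $n\to\infty$ gives $\sigma_0(B)\ge\kappa$. Thus $B\ge T$ at $1$ and at $L$.

On every cell, $M_B\ge0=M_T$. So the inequality $B\ge T$ passes from the endpoints of a cell to its midpoint, and hence holds on every $X_n$. Since $B$ is increasing and $T$ is continuous, it holds on all of $[1,L]$. ∎

**Remark.** Theorem 3 expresses $K(Q)$ as the integral of $h$ against a discrete measure with mass $8(L-1)(3L-1)$ and barycentre $z_L$. The bound in Theorem 1(ii) is Jensen's inequality for this measure. It is therefore strict when $1<\alpha<3/2$ and $Q>1$.

## References

[AI] N. Alpay and P. Ivanisvili, *Sharp lower bounds for dyadic square functions of indicator functions of sets*, arXiv:2502.16045.

[B] O. Beznosova, *Linear bound for the dyadic paraproduct on weighted Lebesgue space $L_2(w)$*, J. Funct. Anal. 255 (2008), 994–1007; arXiv:0711.3451.

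[NTV] F. Nazarov, S. Treil and A. Volberg, *The Bellman functions and two-weight inequalities for Haar multipliers*, J. Amer. Math. Soc. 12 (1999), 909–928.

[O] A. Osękowski, *Sharp Martingale and Semimartingale Inequalities*, Birkhäuser, 2012.

[S] L. Slavin, *Best constants for a family of Carleson sequences*, Adv. Math. 289 (2016), 685–724; arXiv:1501.00093.

[TT] J. Tabor and J. Tabor, *Takagi functions and approximate midconvexity*, J. Math. Anal. Appl. 356 (2009), 729–737.
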